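\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\li}{\mathcal{L}_{\mathbf{i}}}
\newcommand{\ci}{c_{\mathbf{i}}}
\newcommand{\Ais}{A_{\mathbf{i}}^{\sigma}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Realising Lusztig cones without geometric lifting}
\author{Claude}
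\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra and $\ii$ a reduced expression
for the longest element of its Weyl group. A theorem of Caldero, Marsh and
Morier-Genoud identifies the Lusztig cone of $\ii$ with the set of string
parameters of a twisted standard adapted subalgebra, and shows that this cone
is simplicial. We give a short proof, valid in all types, which uses neither
geometric lifting nor PBW-parametrisations. The string of each generator of
the subalgebra is read off from one highest weight vector in the dual of a
tensor product, by a rank one calculation. This also expresses the spanning
vectors of the cone through componentwise minima of strings of extremal
vectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be the quantised enveloping algebra of a complex semisimple Lie
algebra $\g$, and let $\B$ be the canonical basis of $U^-$, due to
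Kashiwara~\cite{K1} and Lusztig~\cite{L1}. A reduced expression
$\ii=(i_1,\ldots,i_N)$ for the longest element $w_0$ of the Weyl group
determines $N$ elements of the dual basis $\B^*$, the quantum flag minors.
Caldero~\cite{C} proved that all their products lie in $\B^*$ up to powers of
$q$. The algebra which they generate is called a standard adapted subalgebra.

The same expression determines a cone $\li\subseteq\N^N$, which Lusztig
introduced in his study of the monomials belonging to $\B$~\cite{L2}. This
cone was shown to be simplicial by B\'edard~\cite{Be} for expressions adapted
to a Dynkin quiver, and by Marsh~\cite{M} for all expressions in type $A$.
For recent work on $\li$ and its inclusion in the string cone, see~\cite{R}.

Caldero, Marsh and Morier-Genoud~\cite{CMM} connected the two constructions.
They twisted the standard adapted subalgebra by an antiautomorphism $\sigma$
and then by the Sch\"utzenberger involution $\phi$, and proved that
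$$\ci(\phi(\Ais))=\li,$$
where $\ci$ is the string parametrisation. They also proved that $\li$ is
always simplicial, and found its spanning vectors. Their proof, the only one
known to us, starts from the PBW-parameters of the generators. It converts
these into strings by Morier-Genoud's affine formula for $\phi$~\cite{MG},
which rests on the geometric lifting of Berenstein and
Zelevinsky~\cite{BZ2}. A series of matrix calculations then identifies the
resulting cone.

We prove all these results by computing the strings directly. Each quantum
flag minor corresponds to an extremal weight $\gamma$ of a fundamental module
$V(\varpi)$. Write $\gamma=\gamma^+-\gamma^-$ with $\gamma^{\pm}$ dominant and
of disjoint supports. The twist of the minor by $\sigma$ is the restriction to
$V(\gamma^-)\otimes v_\varpi$ of a highest weight functional of weight
$\gamma^+$ on $V(\gamma^-)\otimes V(\varpi)$. Its string under the operators
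$E_i$ agrees with that of this functional until an extremal functional on
$V(\gamma^-)$ is reached. From there on it agrees with the string of the
highest weight functional on $V(\gamma^-)$. The outcome is the vector
$$\Big(\min\big(\pr{\gamma^+}{\beta_j^\vee},
\pr{\gamma^-}{\beta_j^\vee}\big)\Big)_{1\leq j\leq N},$$
where $\beta_1,\ldots,\beta_N$ are the positive roots in the order given by
$\ii$. With this formula, one identity between coroots identifies the cone.
Apart from standard facts on $U$ and $\B$, we quote only Caldero's theorem.
It is needed, here as in~\cite{CMM}, to know that the algebra has an adapted
basis at all.

Several ingredients have precedents. Our functional comes from the classical
description of tensor product multiplicities by Parthasarathy, Ranga Rao and
Varadarajan~\cite{PRV}. Generalised minors are interpreted as tensor
invariants, with weights of the form $\gamma^\pm$, by Le and Luo~\cite{LL} and
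by Goncharov and Shen~\cite[\S6]{GS}. Kamnitzer and Tingley~\cite{KT} use
strings of highest weight elements in tensor products of crystals to relate
$\sigma$ to the Sch\"utzenberger involution. Additivity of strings goes back
to~\cite{BZ1}. The linear forms and the telescoping sum in
Section~\ref{cones} appear in~\cite[\S8]{CMM}. Our contribution is the direct
calculation in Section~\ref{generators} and the resulting short route to the
theorem.

Sections~\ref{notation} and~\ref{recollection} fix notation and state the
results which we quote. In Section~\ref{involution} we express $\ci\circ\phi$
through the action of the $E_i$. Section~\ref{generators} contains the
calculation for the generators. The theorems of~\cite{CMM} are obtained in
Section~\ref{cones}, as Theorems~\ref{simplicial} and~\ref{main}.

\section{Notation and preliminaries}\label{notation}

\subsection{}
Let $\alpha_i$ and $\varpi_i$, $1\leq i\leq n$, be the simple roots and
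fundamental weights of $\g$. Let $P$ be the weight lattice, $P^+$ the set of
dominant weights, and $W$ the Weyl group, with simple reflections $s_i$ and
invariant form $\pr{\ }{\ }$. Put $a_{ij}=\pr{\alpha_j}{\alpha_i^\vee}$. For
$\gamma\in P$, put
$$\gamma^{\pm}=\sum_i\max\big(0,\pm\pr{\gamma}{\alpha_i^\vee}\big)\varpi_i,
\qquad\text{so that}\quad\gamma=\gamma^+-\gamma^-.$$

\subsection{}
A reduced expression $\ii=(i_1,\ldots,i_N)$ for $w_0$ is fixed throughout.
Put $\tau_0=1$ and
$$\tau_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=\tau_{k-1}\alpha_{i_k},\qquad
\gamma_k=\tau_k\varpi_{i_k}\qquad(1\leq k\leq N).$$
The $\beta_k$ list the positive roots without repetition. For $\gamma\in P$,
define $h(\gamma)\in\Z^N$ by $h_j(\gamma)=\pr{\gamma}{\beta_j^\vee}$. The root
$\tau_k^{-1}\beta_j$ is negative exactly when $j\leq k$. Hence, for
$\gamma\in\tau_kP^+$,
\begin{equation}\label{signs}
0\leq h_j(\gamma^+)\leq h_j(\gamma^-)\quad(j\leq k),\qquad
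0\leq h_j(\gamma^-)\leq h_j(\gamma^+)\quad(j>k).
\end{equation}

Let $J$ be the set of positions $p$ such that the letter $i_p$ occurs again
later in $\ii$, and let $p'$ be the position of its next occurrence. Every
letter occurs in $\ii$, so $|J|=N-n$. For $p\in J$, consider the linear form
$$\ell_p(c)=-c_p-c_{p'}-\sum_{p<j<p'}a_{i_p,i_j}c_j.$$
The \emph{Lusztig cone} is
$\li=\{c\in\N^N:\ell_p(c)\geq0\text{ for all }p\in J\}$.

\subsection{}
As in~\cite{CMM}, $U$ is the simply connected quantised enveloping algebra
over $\mathbb{C}(q^{1/d})$, for an indeterminate $q$ and a suitable integer
$d$. Its generators are $E_i$, $F_i$ and $K_\lambda$ ($\lambda\in P$), and
$K_i=K_{\alpha_i}$. The comultiplication and antipode satisfy
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad S(F_i)=-F_iK_i.$$
The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$. Let $\sigma$ be the
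linear antiautomorphism of $U^-$ fixing each $F_i$. We write $x\doteq y$ if
$x=cy$ for a nonzero scalar $c$.

\subsection{}\label{modules}
Our modules are finite dimensional sums of weight spaces, with $K_\lambda$
acting by $q^{\pr{\lambda}{\nu}}$ in weight $\nu$. For $\lambda\in P^+$, let
$V(\lambda)$ be the simple module with highest weight vector $v_\lambda$. The
annihilator of $v_\lambda$ in $U^-$ is the left ideal generated by the
$F_i^{\pr{\lambda}{\alpha_i^\vee}+1}$.

The dual $M^*$ of a module $M$ is a right module, with $(\xi u)(x)=\xi(ux)$.
A functional \emph{has weight $\nu$} if it vanishes on all weight spaces other
than $M_\nu$. Thus, on functionals, $E_i$ lowers weights and $F_i$ raises
them. A \emph{highest weight functional} is a nonzero functional of some
weight $\nu$ killed by all the $F_i$. It generates a submodule isomorphic to
$V(\nu)^*$.

Each $\gamma\in P$ is an extremal weight of exactly one $V(\lambda)$, with
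multiplicity one. Let $v_\gamma\in V(\lambda)$ be a nonzero vector of this
weight, and let $\eta_\gamma\in V(\lambda)^*$ be the functional of weight
$\gamma$ with $\eta_\gamma(v_\gamma)=1$. If
$m=\pr{\gamma}{\alpha_i^\vee}\geq0$, then $\gamma+\alpha_i$ is not a weight of
$V(\lambda)$, and $\mathfrak{sl}_2$-theory gives
\begin{gather}
E_iv_\gamma=0,\qquad F_i^mv_\gamma\doteq v_{s_i\gamma},\qquad
E_i^aF_i^mv_\gamma\doteq F_i^{m-a}v_\gamma\quad(0\leq a\leq m),
\label{vectors}\\
\eta_\gamma F_i=0,\qquad \eta_\gamma E_i^m\doteq\eta_{s_i\gamma},\qquad
\eta_\gamma E_i^{m+1}=0.\label{functionals}
\end{gather}
If instead $m=-\pr{\gamma}{\alpha_i^\vee}\geq0$, the same holds with $E_i$ and
$F_i$ exchanged. In particular, for every $\gamma\in P$,
\begin{equation}\label{eps}
\max\{t:\eta_\gamma F_i^t\neq0\}=\pr{\gamma^-}{\alpha_i^\vee}.
\end{equation}

\subsection{}
Put $R^+=\bigoplus_{\lambda\in P^+}V(\lambda)^*$. The product of
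$\xi\in V(\lambda)^*$ and $\xi'\in V(\mu)^*$ is the restriction of
$\xi\otimes\xi'$ to $V(\lambda+\mu)$, embedded in $V(\lambda)\otimes V(\mu)$
by $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$. We call an element of
$R^+$ \emph{homogeneous} if it is a nonzero weight vector in a single summand.

Let $\A$ be the graded dual of $U^-$. It is a right $U^-$-module, with
$(fu)(u')=f(uu')$. It is also an algebra, with $(fg)(u)=\sum f(u')g(u'')$ when
$\Delta u=\sum u'\otimes u''K_{\mathrm{wt}(u')}$. The Hopf pairing identifies
this algebra with $U^+$, up to the order of the factors, so it has no zero
divisors~\cite{J}. The map $f\mapsto f\circ\sigma$ is an antiautomorphism of
$\A$~\cite[1.2.8]{L1}.

Define $\iota:R^+\to\A$ by $\iota(\xi)(u)=\xi(uv_\lambda)$ for
$\xi\in V(\lambda)^*$. This map is injective on each summand and commutes with
the $F_i$. Comparing the two products gives
\begin{equation}\label{iota}
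\iota(\xi\xi')=\iota(\xi)\iota(\xi')\quad\text{up to a power of $q$, for
homogeneous $\xi,\xi'$.}
\end{equation}
In particular, a product of homogeneous elements is nonzero.

\section{Background on canonical bases and adapted algebras}
\label{recollection}

\subsection{}
Let $\tilde e_i$ be the Kashiwara operators on $\B$, and put
$\varepsilon_i(b)=\max\{t:\tilde e_i^{\,t}b\neq0\}$. Let
$\B^*=\{b^*:b\in\B\}\subset\A$ be the dual basis. We use three standard facts;
see~\cite[\S\S14.3--14.4]{L1} and~\cite{K1,K2}.
\begin{enumerate}
\item[(B1)] $\sigma(\B)=\B$.
\item[(B2)] For $\lambda\in P^+$, let $\B(\lambda)$ be the set of $b\in\B$
with $\varepsilon_i(\sigma b)\leq\pr{\lambda}{\alpha_i^\vee}$ for all $i$. The
vectors $bv_\lambda$, $b\in\B(\lambda)$, form a basis of $V(\lambda)$, and
$bv_\lambda=0$ for all other $b\in\B$.
\item[(B3)] If $t=\varepsilon_i(b)$, then
$b^*F_i^t\doteq(\tilde e_i^{\,t}b)^*$ and $b^*F_i^{t+1}=0$.
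\end{enumerate}
The duals of the bases in (B2) make up the \emph{dual canonical basis} of
$R^+$. An element $\xi\in V(\lambda)^*$ belongs to it if and only if
$\iota(\xi)=b^*$ for some $b\in\B$. Its \emph{string}
$\ci(\xi)=(t_1,\ldots,t_N)$ is then given by
$$t_j=\varepsilon_{i_j}\big(\tilde e_{i_{j-1}}^{\,t_{j-1}}\cdots
\tilde e_{i_1}^{\,t_1}b\big).$$
For a subspace $A\subseteq R^+$, we write $\ci(A)$ for the set of strings of
the dual canonical basis elements lying in $A$.

\subsection{}
Let $\lambda\in P^+$ and $\gamma\in W\lambda$. We normalise $v_\gamma$ so that
$v_\gamma=b_\gamma v_\lambda$ with $b_\gamma\in\B(\lambda)$. Then
$\iota(\eta_\gamma)=b_\gamma^*$, so (B3) and~\eqref{eps} give
$\sum_i\varepsilon_i(b_\gamma)\varpi_i=\gamma^-$. Hence
$\sigma(b_\gamma)\in\B(\gamma^-)$. Let $\chi_\gamma\in V(\gamma^-)^*$ be the
corresponding dual canonical basis element. Thus
$\iota(\chi_\gamma)=b_\gamma^*\circ\sigma$, that is,
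\begin{equation}\label{chi}
\chi_\gamma(uv_{\gamma^-})=\eta_\gamma(\sigma(u)v_\lambda)\qquad(u\in U^-).
\end{equation}

\begin{definition}
The algebra $\Ais\subseteq R^+$ is generated by the $\eta_{\varpi_i}$,
$1\leq i\leq n$, and the $\chi_{\gamma_k}$, $1\leq k\leq N$.
\end{definition}

In~\cite{CMM} these generators are denoted by $y_i$ and $c_k^{\ii\sigma}$.

\begin{theorem}[{Caldero~\cite[Lemma 2.1 and Theorem 2.2]{C}}]\label{caldero}
Every product of the elements $b_{\gamma_1}^*,\ldots,b_{\gamma_N}^*$ of $\A$,
in any order and with repetitions allowed, lies in $\B^*$ up to a power of
$q$.
\end{theorem}

\begin{corollary}\label{adapted}
Up to powers of $q$, the dual canonical basis elements lying in $\Ais$ are
exactly the monomials in its generators.
\end{corollary}

\begin{proof}
We have $\iota(\eta_{\varpi_i})=1$ and
$\iota(\chi_{\gamma_k})=b_{\gamma_k}^*\circ\sigma$. So, by~\eqref{iota}, the
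image under $\iota$ of a monomial is $f\circ\sigma$ up to a power of $q$,
where $f$ is a product of the $b_{\gamma_k}^*$. By Theorem~\ref{caldero} and
(B1), the monomial is a dual canonical basis element up to a power of $q$. The
monomials span $\Ais$, so it contains no further elements of this basis.
\end{proof}

\section{The Sch\"utzenberger involution and strings}\label{involution}

\subsection{}
For $\lambda\in P^+$, there is a unique linear bijection
$\phi:V(\lambda)^*\to V(-w_0\lambda)^*$ which maps dual canonical basis onto
dual canonical basis and satisfies
$$\phi(\xi E_i)=\phi(\xi)F_i,\qquad\phi(\xi F_i)=\phi(\xi)E_i.$$
This is the dual form of~\cite[Proposition 21.1.2]{L1}. Together these maps
form the \emph{Sch\"utzenberger involution} $\phi$ of $R^+$, and $\phi(\Ais)$
is the \emph{twisted standard adapted subalgebra} of~\cite{CMM}. We shall not
need to know how $\phi$ behaves on products.

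\subsection{}
The following definition applies to any module $M$, without reference to a
basis.

\begin{definition}\label{estring}
For a nonzero $\xi\in M^*$, put $\xi_0=\xi$ and, for $1\leq j\leq N$,
$$t_j=\max\{t:\xi_{j-1}E_{i_j}^t\neq0\},\qquad\xi_j=\xi_{j-1}E_{i_j}^{t_j}.$$
The \emph{$E$-string} of $\xi$ is $\ee(\xi)=(t_1,\ldots,t_N)$. It is unchanged
when $\xi$ is rescaled.
\end{definition}

\begin{lemma}\label{strings}
\leavevmode
\begin{enumerate}
\item[(i)] If $\xi$ is in the dual canonical basis of $R^+$, then
$\ci(\phi(\xi))=\ee(\xi)$.
\item[(ii)] If $\xi,\xi'\in R^+$ are homogeneous, then
$\ee(\xi\xi')=\ee(\xi)+\ee(\xi')$.
\item[(iii)] If $\theta$ is a highest weight functional of weight $\nu$, then
$\ee(\theta)=h(\nu)$. Moreover, for $1\leq j\leq N$, the functional $\theta_j$
has weight $\tau_j^{-1}\nu$, and $\theta_{j-1}F_{i_j}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
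(i) By (B3), $\ci$ is computed by the recursion of Definition~\ref{estring}
with $F_i$ in place of $E_i$. The map $\phi$ carries one recursion to the
other.

(ii) Let $a$ and $b$ be maximal with $\xi E_i^a\neq0$ and $\xi'E_i^b\neq0$. We
have $\Delta(E_i^r)=\sum_{s=0}^rc_{rs}E_i^sK_i^{r-s}\otimes E_i^{r-s}$ with
all $c_{rs}\neq0$. Therefore $(\xi\xi')E_i^{a+b+1}=0$ and
$(\xi\xi')E_i^{a+b}\doteq(\xi E_i^a)(\xi'E_i^b)\neq0$. Apply this for
$i=i_1,\ldots,i_N$ in turn.

(iii) By~\S\ref{modules} we may take $\theta=\eta_\nu\in V(\nu)^*$. Since
$\pr{\tau_{j-1}^{-1}\nu}{\alpha_{i_j}^\vee}=h_j(\nu)\geq0$, all the assertions
follow from~\eqref{functionals} by induction on $j$, with
$\theta_j\doteq\eta_{\tau_j^{-1}\nu}$.
\end{proof}

\section{The strings of the twisted generators}\label{generators}

In this section we fix $\lambda\in P^+$ and $1\leq k\leq N$, and put
$$\gamma=\tau_k\lambda,\qquad\nu=\gamma^+,\qquad\mu=\gamma^-,\qquad
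M=V(\mu)\otimes V(\lambda).$$
Our aim is to compute $\ee(\chi_\gamma)$.

\subsection{}
The comultiplication gives two rules. First,
\begin{equation}\label{ruleE}
E_i(x\otimes y)=E_ix\otimes y\qquad\text{if }E_iy=0.
\end{equation}
Consequently the restriction map $\rho:M^*\to V(\mu)^*$,
$\rho(\zeta)(x)=\zeta(x\otimes v_\lambda)$, commutes with all the $E_i$.
Secondly, for $\zeta\in M^*$,
\begin{equation}\label{ruleF}
\zeta F_i=0\quad\Longleftrightarrow\quad
\zeta(F_ix\otimes y)=\zeta(x\otimes S(F_i)y)\ \text{ for all }x,y.
\end{equation}
Here $S(F_i)y\doteq F_iy$ whenever $y$ is a weight vector.

\begin{lemma}\label{lift}
There is a highest weight functional $\theta\in M^*$ of weight $\nu$ such that
$\theta(v_\mu\otimes v_\gamma)=1$ and $\rho(\theta)\doteq\chi_\gamma$.
\end{lemma}

\begin{proof}
Put
$$\theta(uv_\mu\otimes y)=\eta_\gamma(S(u)y)\qquad
(u\in U^-,\ y\in V(\lambda)).$$
By~\eqref{eps}, $\eta_\gamma S(F_i)^{\pr{\mu}{\alpha_i^\vee}+1}=0$ for all
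$i$. As $S$ reverses products, $\eta_\gamma S(u)=0$ for every $u\in U^-$
annihilating $v_\mu$. So $\theta$ is well defined. It has weight
$\mu+\gamma=\nu$, takes the value $1$ on $v_\mu\otimes v_\gamma$, and is
killed by all the $F_i$ by~\eqref{ruleF}.

For $u=F_{j_1}\cdots F_{j_r}$ we have
$$S(u)v_\lambda=(-1)^rq^e\,\sigma(u)v_\lambda,\qquad
e=\sum_t\pr{\alpha_{j_t}}{\lambda}-\sum_{s<t}\pr{\alpha_{j_s}}{\alpha_{j_t}}.$$
The scalar $(-1)^rq^e$ depends only on the weight of $u$, and only the weight
$\gamma-\lambda$ contributes to $\eta_\gamma(\sigma(u)v_\lambda)$. Comparison
with~\eqref{chi} gives $\rho(\theta)\doteq\chi_\gamma$.
\end{proof}

\subsection{}
Let $\theta_0=\theta,\theta_1,\ldots,\theta_N$ be as in
Definition~\ref{estring}. The next lemma is the main step.

\begin{lemma}\label{nonzero}
For $0\leq j\leq k$, we have
$\theta_j\big(v_{\tau_j^{-1}\mu}\otimes v_{\tau_j^{-1}\gamma}\big)\neq0$.
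\end{lemma}

\begin{proof}
The case $j=0$ is in Lemma~\ref{lift}. For $1\leq j\leq k$, put
$$i=i_j,\qquad a=h_j(\nu),\qquad m=h_j(\mu),\qquad
x=v_{\tau_{j-1}^{-1}\mu},\qquad y=v_{\tau_j^{-1}\gamma}.$$
By~\eqref{signs}, $0\leq a\leq m$. By Lemma~\ref{strings}(iii),
$\theta_j=\theta_{j-1}E_i^a$ and $\theta_{j-1}F_i=0$. Since
$\tau_{j-1}\alpha_i=\beta_j=-\tau_j\alpha_i$, the weights of $x$ and $y$ pair
with $\alpha_i^\vee$ to give $m$ and $m-a$ respectively. So~\eqref{vectors}
gives
$$E_iy=0,\qquad F_i^mx\doteq v_{\tau_j^{-1}\mu},\qquad
F_i^{m-a}y\doteq v_{\tau_{j-1}^{-1}\gamma}.$$
Using~\eqref{ruleE}, \eqref{vectors} and~\eqref{ruleF}, in this order, we
obtain
$$\theta_j(F_i^mx\otimes y)=\theta_{j-1}(E_i^aF_i^mx\otimes y)
\doteq\theta_{j-1}(F_i^{m-a}x\otimes y)
\doteq\theta_{j-1}(x\otimes F_i^{m-a}y).$$
The last term is nonzero by induction.
\end{proof}

\begin{proposition}\label{minimum}
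We have $\ee(\chi_\gamma)=\min\big(h(\gamma^+),h(\gamma^-)\big)$, the minimum
being taken componentwise.
\end{proposition}

\begin{proof}
Since $\tau_k^{-1}\gamma=\lambda$, the case $j=k$ of Lemma~\ref{nonzero} says
that $\rho(\theta_k)\neq0$. This functional has weight
$\tau_k^{-1}\nu-\lambda=\tau_k^{-1}\mu$, so
$\rho(\theta_k)\doteq\eta_{\tau_k^{-1}\mu}$.

As $\rho$ commutes with the $E_i$, for $1\leq j\leq k$ we have
$$\rho(\theta_{j-1})E_{i_j}^{h_j(\nu)}=\rho(\theta_j),\qquad
\rho(\theta_j)E_{i_j}=0.$$
None of these $\rho(\theta_j)$ is zero, because $\rho(\theta_k)\neq0$. Hence
the $E$-string of $\chi_\gamma\doteq\rho(\theta)$ begins with
$h_1(\nu),\ldots,h_k(\nu)$, and after $k$ steps the recursion has reached a
nonzero multiple of $\eta_{\tau_k^{-1}\mu}$. By Lemma~\ref{strings}(iii), the
recursion for $\eta_\mu$ reaches the same line after $k$ steps. So the
remaining entries are $h_{k+1}(\mu),\ldots,h_N(\mu)$. By~\eqref{signs}, this
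is the stated minimum.
\end{proof}

\section{Lusztig cones and the twisted subalgebras}\label{cones}

\subsection{}
For $1\leq k\leq N$, put
$$\xx_k=\min\big(h(\gamma_k^+),h(\gamma_k^-)\big)\in\N^N.$$
If $k\notin J$, then $\gamma_k=w_0\varpi_{i_k}$, so $\gamma_k^+=0$ and
$\xx_k=0$. For $1\leq i\leq n$, let $m_i$ be the coordinate form
$c\mapsto c_j$, where $j$ is the position with $\beta_j=\alpha_i$.

\begin{lemma}\label{dual}
The $N$ forms $m_i$ $(1\leq i\leq n)$ and $\ell_p$ $(p\in J)$ are dual to the
$N$ vectors $h(\varpi_i)$ $(1\leq i\leq n)$ and $\xx_k$ $(k\in J)$.
\end{lemma}

\begin{proof}
We have $m_i(h(\lambda))=\pr{\lambda}{\alpha_i^\vee}$ for all $\lambda\in P$.
Hence $m_i(h(\varpi_l))=\delta_{il}$. Also $m_i(\xx_k)=0$, since $\gamma_k^+$
and $\gamma_k^-$ have disjoint supports.

Fix $p\in J$ and put $i=i_p$. We have $\tau_p\alpha_i^\vee=-\beta_p^\vee$ and
$\tau_j\alpha_i^\vee=\tau_{j-1}\alpha_i^\vee-a_{i,i_j}\beta_j^\vee$, so
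\begin{equation}\label{coroots}
\tau_k\alpha_i^\vee=-\beta_p^\vee-\sum_{p<j\leq k}a_{i,i_j}\beta_j^\vee
\qquad(p\leq k<p').
\end{equation}
For $k=p'-1$ the left hand side is $\beta_{p'}^\vee$. It follows that
$\ell_p(h(\lambda))=0$ for all $\lambda\in P$.

By~\eqref{signs}, $\xx_k=h(\gamma_k^-)+\mathbf{z}_k$, where $\mathbf{z}_k$
agrees with $h(\gamma_k)$ in positions $j\leq k$ and is zero afterwards. Thus
$\ell_p(\xx_k)=\ell_p(\mathbf{z}_k)$. This is zero if $k<p$, and it equals
$\ell_p(h(\gamma_k))=0$ if $k\geq p'$. If $p\leq k<p'$,
then~\eqref{coroots} gives
$$\ell_p(\mathbf{z}_k)=\pr{\gamma_k}{\tau_k\alpha_i^\vee}
=\pr{\varpi_{i_k}}{\alpha_i^\vee}=\delta_{pk},$$
because $k=p$ is the only position in this range with $i_k=i$.
\end{proof}

\subsection{}
We can now deduce the two theorems of~\cite[\S8]{CMM}.

\begin{theorem}\label{simplicial}
The cone $\li$ is simplicial. More precisely, the vectors $h(\varpi_i)$
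$(1\leq i\leq n)$ and $\xx_k$ $(k\in J)$ form a basis of $\Z^N$ whose
nonnegative integer span is $\li$, and
$$\li=\{c\in\Z^N:m_i(c)\geq0\ (1\leq i\leq n),\ \ell_p(c)\geq0\ (p\in J)\}.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{dual}, every $c\in\Z^N$ has the unique expansion
$$c=\sum_{i=1}^nm_i(c)\,h(\varpi_i)+\sum_{p\in J}\ell_p(c)\,\xx_p,$$
and its coefficients are integers. If $c\in\li$, they are nonnegative.
Conversely, if they are nonnegative, then $c\in\N^N$ because the basis vectors
lie in $\N^N$, and so $c\in\li$.
\end{proof}

\begin{theorem}\label{main}
For every semisimple $\g$ and every reduced expression $\ii$ for $w_0$,
$$\ci(\phi(\Ais))=\li.$$
\end{theorem}

\begin{proof}
Since $\phi$ permutes the dual canonical basis, Corollary~\ref{adapted} and
Lemma~\ref{strings}(i) show that $\ci(\phi(\Ais))$ is the set of $E$-strings
of the monomials in the $\eta_{\varpi_i}$ and the $\chi_{\gamma_k}$. By
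Lemma~\ref{strings}(ii), this set is the nonnegative integer span of the
$E$-strings of these generators. We have $\ee(\eta_{\varpi_i})=h(\varpi_i)$ by
Lemma~\ref{strings}(iii), and $\ee(\chi_{\gamma_k})=\xx_k$ by
Proposition~\ref{minimum}. As $\xx_k=0$ for $k\notin J$, the span is $\li$ by
Theorem~\ref{simplicial}.
\end{proof}

\begin{remark}
The forms in Lemma~\ref{dual} are the rows of the matrix $L$
of~\cite[\S8]{CMM}, and the vectors are the columns of its inverse $X$. The
vectors $h(\gamma_k^-)$ and $\mathbf{z}_k$ are the $k$th columns of the
matrices called $P$ and $-C$ in~\cite[\S7]{CMM}. So the explicit formula for
the spanning vectors given there is recovered as well.
\end{remark}

\begin{example}
Take $\g$ of type $B_2$, with $a_{12}=-1$ and $a_{21}=-2$, and
$\ii=(1,2,1,2)$. Then $J=\{1,2\}$, and $\li$ is given by $c_1+c_3\leq c_2$ and
$c_2+c_4\leq2c_3$. The coroots $\beta_j^\vee$ are $\alpha_1^\vee$,
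$2\alpha_1^\vee+\alpha_2^\vee$, $\alpha_1^\vee+\alpha_2^\vee$,
$\alpha_2^\vee$, so
$$h(\varpi_1)=(1,2,1,0),\qquad h(\varpi_2)=(0,1,1,1).$$
Since $\gamma_1=2\varpi_2-\varpi_1$ and $\gamma_2=\varpi_2-\varpi_1$, the other
two spanning vectors are
\begin{align*}
\xx_1&=\min\big((0,2,2,2),(1,2,1,0)\big)=(0,2,1,0),\\
\xx_2&=\min\big((0,1,1,1),(1,2,1,0)\big)=(0,1,1,0).
\end{align*}
\end{example}

\begin{thebibliography}{99}

\bibitem{Be} R. B\'edard, \emph{On the spanning vectors of Lusztig cones},
Represent. Theory \textbf{4} (2000), 306--329.

\bibitem{BZ1} A. Berenstein and A. Zelevinsky, \emph{String bases for quantum
groups of type $A_r$}, Adv. Soviet Math. \textbf{16} (1993), 51--89.

\bibitem{BZ2} A. Berenstein and A. Zelevinsky, \emph{Tensor product
multiplicities, canonical bases and totally positive varieties}, Invent. Math.
\textbf{143} (2001), 77--128.

\bibitem{C} P. Caldero, \emph{Adapted algebras for the Berenstein--Zelevinsky
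conjecture}, Transform. Groups \textbf{8} (2003), 37--50. Numbering as in
arXiv:math/0104165.

\bibitem{CMM} P. Caldero, B. Marsh and S. Morier-Genoud, \emph{Realisation of
Lusztig cones}, Represent. Theory \textbf{8} (2004), 458--478. Numbering as in
arXiv:math/0312208.

\bibitem{GS} A. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces
of local systems and representation theory}, arXiv:1904.10491.

\bibitem{J} A. Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.

\bibitem{KT} J. Kamnitzer and P. Tingley, \emph{A definition of the crystal
commutor using Kashiwara's involution}, J. Algebraic Combin. \textbf{29}
(2009), 261--268.

\bibitem{K1} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of
universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{K2} M. Kashiwara, \emph{The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

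\bibitem{LL} I. Le and S. Luo, \emph{Generalized minors and tensor
invariants}, arXiv:1901.09855.

\bibitem{L1} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser,
1993.

\bibitem{L2} G. Lusztig, \emph{Tight monomials in quantized enveloping
algebras}, Israel Math. Conf. Proc. \textbf{7} (1993), 117--132.

\bibitem{M} B. Marsh, \emph{The Lusztig cones of a quantized enveloping
algebra of type $A$}, J. Algebra \textbf{244} (2001), 59--75.

\bibitem{MG} S. Morier-Genoud, \emph{Rel\`evement g\'eom\'etrique de la base
canonique et involution de Sch\"utzenberger}, C. R. Math. Acad. Sci. Paris
\textbf{337} (2003), 371--374.

\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem{R} F. R\"ohrich, \emph{Dual imaginary vectors, tight monomial cones
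and quantum Frobenius morphism}, arXiv:2607.06487.

\end{thebibliography}

\end{document}
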